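# Classifying the Decidable Extensions of Query Answering for the Loosely Guarded Fragment

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the following question: for which finite sets $\Sigma$ of rules does Boolean conjunctive query answering for the loosely guarded fragment remain decidable when $\Sigma$ is added to the ontology? For equality-free disjunctive existential rules, we prove that it does exactly when $\Sigma$ is logically equivalent to loosely guarded rules. For every other $\Sigma$, the problem is undecidable for a fixed guarded ontology and a fixed query. For single-head tuple-generating dependencies together with equality-generating dependencies, we identify the *functionally guarded* sets and prove that they are exactly the decidable cases. In both settings, decidability, finite controllability and the existence of countermodels of finite treewidth coincide. We also show that this equivalence fails for arbitrary first-order sentences.

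## Introduction

Ontology-based data access needs ontology languages for which answering Boolean conjunctive queries (BCQs) is decidable. A main source of such languages is guardedness, as in the guarded fragment GF (Andréka, Németi, and van Benthem 1998), the loosely guarded fragment LGF (van Benthem 1997) and frontier-guarded rules (Baget et al. 2011).

BCQ answering for LGF is finitely controllable and 2EXPTIME-complete (Bárány, Gottlob, and Otto 2014; Bárány, ten Cate, and Segoufin 2015). Zheng and Schmidt (2020) gave a resolution procedure for its Horn fragment, and later for all of LGF (Zheng and Schmidt 2023). In this paper, we ask how much further *any* procedure can go.

So far this question has been studied one construct at a time. Transitivity and functionality make GF undecidable (Grädel 1999). Cross products are compatible with guardedness only under restrictions (Bourhis, Morak, and Pieris 2017), and query answering for the triguarded fragment is undecidable (Kieroński, Rudolph, and Šimkus 2026). Decidability can sometimes be regained by limiting how the ontology uses the affected predicates (Amarilli and Benedikt 2015; Amarilli et al. 2018). Positive results are usually explained by tree-like models (Vardi 1997; Grädel 1999), but that explanation gives only a sufficient condition.

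Our setting treats all rules at once. We fix an arbitrary finite set $\Sigma$ of rules. The problem $\mathrm{QA}(\Sigma)$ is to decide whether $\Sigma\cup\{\varphi\}\cup\mathcal D\models q$, given an LGF sentence $\varphi$, a database $\mathcal D$ and a BCQ $q$. The input may use the predicates of $\Sigma$ freely. The difficulty is that the effect of an unguarded rule depends on the rest of $\Sigma$.

**Example 1.** Consider the rules

$$
\begin{aligned}
\rho_1 &: A(x)\land A'(y)\to\exists z\,(E(x,z)\land E(y,z)),\\
\rho_2 &: A(x)\land A(x')\land A'(y)\to\exists z\,(E(x,z)\land E(x',z)\land E(y,z)),\\
\rho_3 &: A(x)\land A'(y)\to E(x,c)\land E(y,c).
\end{aligned}
$$

An ontology can create infinite chains in $A$ and $A'$. Then $\rho_1$ supplies a witness for every pair, and the witness can store one cell of a computation table. With $\rho_2$, some witnesses serve several pairs, and this encoding breaks down. With $\rho_3$, where $c$ is a constant, $\rho_1$ is redundant and the problem is decidable. Further rules could merge witnesses recursively. A classification has to find a usable encoding whatever the other rules do.

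We do this by choosing a *shortest* connection that $\Sigma$ forces between unrelated elements. We then build a model in which each such connection comes from a single rule application, so that it serves only boundedly many pairs.

The closest earlier result is the preservation theorem of Zhang, Zhang, and Jiang (2020), which characterises equivalence to frontier-guarded rules by closure under unions of isomorphic copies. Like them, we use substitution instances of rule heads and glue copies of a model. Unlike them, we start from an algorithmic hypothesis. For rules with equality, our closure operator is a version of the dominion of Isbell (1966). Its finiteness plays a role similar to that of algebraic closure in Cherlin, Shelah, and Shi (1999).

We make the following contributions:

- For equality-free rules, with arbitrary heads and disjunction, $\mathrm{QA}(\Sigma)$ is decidable iff $\Sigma$ is equivalent to loosely guarded rules (Theorem 1). Hence frontier-guarded rules have a unique maximal decidable extension that is closed under union (Corollary 1).
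- For single-head dependencies with equality, $\mathrm{QA}(\Sigma)$ is decidable iff $\Sigma$ is functionally guarded (Theorem 2). This gives decidable cases beyond LGF.
- In both settings, decidability *implies* finite controllability, so countermodels of finite treewidth are necessary as well as sufficient. This is false for rule sets taken on their own, where even bounded treewidth does not imply finite controllability (Ostropolski-Nalewaja and Thomazo 2026). It is also false when $\Sigma$ is an arbitrary sentence (Proposition 1).

## Preliminaries

Signatures consist of predicates and constants. Distinct constants may denote the same element. An *atom* is a relational atom or an equality. A *database* is a finite set of ground relational atoms, and a *BCQ* is an existentially closed conjunction of relational atoms. Two variables are *adjacent* in a conjunction if they occur together in one of its atoms. Two elements of a structure are adjacent if they occur together in a fact. An *embedding* is an isomorphism onto an induced substructure that preserves constants.

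A *rule* is a sentence

$$\forall\bar x\,(B\to H_1\lor\dots\lor H_n),\qquad n\ge 0.$$

Its *body* $B$ is a conjunction of relational atoms, whose variables are the *universal variables* $\bar x$. Each $H_i$ is an existentially quantified conjunction of atoms. The *frontier* consists of the universal variables that occur in the head. A *match* of a conjunction is an assignment that satisfies it, and a match of a rule is a match of its body.

A rule is *Horn* if $n\le1$, and a *constraint* if $n=0$. A *tuple-generating dependency* (TGD) is an equality-free rule with $n=1$. An *equality-generating dependency* (EGD) has a single unquantified equality as its head. Horn rules are preserved under direct products.

A *countermodel* for an instance of $\mathrm{QA}(\Sigma)$ is a model of $\Sigma\cup\{\varphi,\lnot q\}\cup\mathcal D$. The problem is *finitely controllable* if every instance with a countermodel has a finite one. It *has tree-like countermodels* if every such instance has a countermodel whose adjacency graph has finite treewidth.

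The first property implies the second, and the second implies decidability. Indeed, entailment is recursively enumerable (r.e.), and satisfiability over structures of treewidth at most $k$ is decidable uniformly in $k$ (Courcelle 1989; see Feller et al. 2023).

## The Loosely Guarded Fragment and Its Rules

**Definition 1.** *LGF* is the least set of formulae that contains all atoms, is closed under Boolean connectives, and contains $\forall\bar y(\gamma\to F)$ whenever

1. $F$ is in LGF, and $\gamma$ is a conjunction of atoms containing $\bar y$ and all free variables of $F$, and
2. every variable of $\bar y$ is adjacent in $\gamma$ to every other variable of $\gamma$.

*GF* is obtained by requiring $\gamma$ to be a single atom.

We use the known result in this form: entailment of a finite disjunction of BCQs from an LGF sentence and a database is finitely controllable and in 2EXPTIME (Bárány, Gottlob, and Otto 2014; Bárány, ten Cate, and Segoufin 2015).

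**Definition 2 (Loosely Guarded Rule).** Let $B$ be a rule body, and let $H$ be an existentially quantified conjunction whose free variables occur in $B$. A *bridge* of length $\ell\ge1$ in $H$ is a sequence $x,z_1,\dots,z_{\ell-1},y$ such that

1. $x$ and $y$ are distinct universal variables that are not adjacent in $B$, and
2. the $z_i$ are existential variables, and consecutive variables are adjacent in $H$.

A rule is *loosely guarded* if no disjunct of its head has a bridge. It is *frontier-guarded* if its frontier is empty or is contained in one body atom.

Frontier-guarded rules are loosely guarded. In Example 1, only $\rho_3$ is loosely guarded. Such rules can be absorbed into the ontology and the query.

**Lemma 1.** *Let $\Gamma$ be a finite set of loosely guarded rules.*

1. *There are an LGF sentence $\varphi$ and BCQs $q_1,\dots,q_m$ such that the models of $\Gamma$ are exactly the reducts of the models of $\varphi\land\bigwedge_i\lnot q_i$.*
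2. *There are an LGF sentence $\varphi'$ and a BCQ $q$ such that $\varphi'\land\lnot q\models\Gamma$, and every model of $\Gamma$ with at least two elements expands to a model of $\varphi'\land\lnot q$.*

*If $\Gamma$ is frontier-guarded and equality-free, then $\varphi$ and $\varphi'$ are equality-free GF sentences.*

*Proof.* Split each head disjunct into *pieces*, the maximal groups of atoms connected through existential variables. The free variables of a piece are pairwise adjacent in the body.

Let $\varphi$ state that a fresh binary predicate $\mathit{Adj}$ holds between any two entries, equal or not, of any fact over the predicates of $\Gamma$. For each piece $H=\exists\bar z\,\alpha(\bar x,\bar z)$, add the universal closure of

$$\gamma_H\to \mathit{Not}_H(\bar x)\lor\exists\bar z\,(R_H(\bar x,\bar z)\land\alpha).$$

Here $\mathit{Not}_H$ and $R_H$ are fresh, and $\gamma_H$ is the conjunction of all $\mathit{Adj}(x,x')$ with $x,x'\in\bar x$. For a frontier-guarded rule with nonempty frontier, take its guard atom as $\gamma_H$ instead.

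For each rule, and each choice of one piece from every disjunct, form the BCQ consisting of the body and the atoms $\mathit{Not}_H$ of the chosen pieces. A violated rule makes one of these queries true. Conversely, given a model of $\Gamma$, interpret $\mathit{Adj}$ as the full relation, $R_H$ as $\alpha$, and $\mathit{Not}_H$ as the complement of $H$. This proves part 1.

Part 2 uses a standard encoding of disjunction (cf. Gottlob and Papadimitriou 2003). Take fresh constants $0,1$. For each predicate $R$, add $\forall\bar z(R(\bar z)\to R^*(\bar z,1))$. Let $q_i^*(t)$ be $q_i$ with every atom $R(\bar s)$ replaced by $R^*(\bar s,t)$. Add the facts obtained from $q_i^*(0)$ by replacing all variables by $0$, and the facts $\mathit{Or}(\bar t)$ for all nonzero $\bar t\in\{0,1\}^m$. Put

$$q=\exists\bar t\,\big(\mathit{Or}(\bar t)\land\textstyle\bigwedge_i q_i^*(t_i)\big).$$

If some $q_i$ holds, then $q$ holds. The converse holds when $0\ne1$ and the new predicates are interpreted minimally. ∎

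## The Grid Technique

All our undecidability proofs use the following notion.

**Definition 3 (Grid).** A *grid* for $\Sigma$ consists of

- a finite set $\Gamma$ of loosely guarded rules, and binary predicates $S,S'$,
- finitely many conjunctions $L_\lambda(x,y,\bar z)$ of relational atoms, called *cells*,
- for each cell, a tuple $\bar w_\lambda$ of variables from one of its atoms, called its *store*, and
- a computable sequence of databases $\mathcal D_n$, for $n\ge n_0$, with constants $a_0,\dots,a_n,b_0$.

We allow $S'=S$ and $b_0=a_0$. *Axes* in a model of $\mathcal D_n$ are sequences $(u_i)_{i\in\mathbb N}$ and $(v_j)_{j\in\mathbb N}$ such that $u_i=a_i$ for $i\le n$, $v_0=b_0$, and $S(u_i,u_{i+1})$ and $S'(v_j,v_{j+1})$ hold throughout. We require two conditions for each $n\ge n_0$.

**(G1)** Every model of $\Sigma\cup\Gamma\cup\mathcal D_n$ has axes such that, for all $i,j$, some cell has a match with $(x,y)=(u_i,v_j)$.

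**(G2)** Some model of $\Sigma\cup\Gamma\cup\mathcal D_n$ has axes, each without repetitions, whose consecutive pairs make up all of $S$ and $S'$, respectively. In this model, every match of a cell $L_\lambda$ sends $(x,y)$ to some $(u_i,v_j)$, and $(i,j)$ is determined by $\lambda$ and the value of the store.

**Lemma 2.** *If $\Sigma$ has a grid, then there is a finite set $\Delta$ of frontier-guarded TGDs such that it is r.e.-complete, given $\mathcal D$, whether $\Sigma\cup\Gamma\cup\Delta\cup\mathcal D\models\mathit{Goal}$. Moreover, $\mathrm{QA}(\Sigma)$ is r.e.-complete for a fixed $\varphi$ and a fixed $q$. If $\Gamma$ is frontier-guarded and equality-free, this $\varphi$ is an equality-free GF sentence.*

*Proof.* We describe a universal Turing machine by its computation tables. There are a finite alphabet containing $\#$, $\square$ and $\mathsf{halt}$, and a function $\delta$, with the following property. An input is a word $s_0\dots s_n$ with $s_0=\#$, in which the blanks $\square$ form a nonempty suffix. Its table has $t(i,0)=s_i$, continued by blanks, and

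$$t(0,j)=\#,\qquad t(i+1,j+1)=\delta\big(t(i,j),t(i+1,j),t(i+2,j)\big).$$

It is r.e.-complete whether $\mathsf{halt}$ occurs in the table. By padding, we may assume $n\ge n_0$.

Take fresh predicates $I_s$ and $T_{\lambda,s}$, and a fresh nullary predicate $\mathit{Goal}$. Let $\mathcal D=\mathcal D_n\cup\{I_{s_i}(a_i): i\le n\}$. Let $C_s(x,y)$ stand for any conjunction $L_\mu(x,y,\bar z)\land T_{\mu,s}(\bar w_\mu)$ with fresh variables $\bar z$. The set $\Delta$ contains all rules of the following forms, where the store in a head is that of the displayed cell:

$$
\begin{aligned}
&I_\square(x)\land S(x,x')\to I_\square(x'),\\
&L_\lambda(x,b_0,\bar z)\land I_s(x)\to T_{\lambda,s}(\bar w_\lambda),\\
&L_\lambda(a_0,y,\bar z)\to T_{\lambda,\#}(\bar w_\lambda),\\
&C_s(x,y)\land C_{s'}(x',y)\land C_{s''}(x'',y)\land S(x,x')\land S(x',x'')\\
&\qquad{}\land S'(y,y')\land L_\lambda(x',y',\bar z)\to T_{\lambda,\delta(s,s',s'')}(\bar w_\lambda),\\
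&C_{\mathsf{halt}}(x,y)\to\mathit{Goal}.
\end{aligned}
$$

In any model, take axes as in (G1). By induction on $j$, the store of every match of $L_\lambda$ at $(u_i,v_j)$ lies in $T_{\lambda,t(i,j)}$. So $\mathit{Goal}$ is entailed if the machine halts.

Suppose it does not halt, and take the model from (G2). Let $I_s$ contain the $u_i$ with $t(i,0)=s$. Let $T_{\lambda,s}$ contain the stores of the matches of $L_\lambda$ at pairs $(u_i,v_j)$ with $t(i,j)=s$. Stores determine positions, so $C_s(u_i,v_j)$ implies $t(i,j)=s$. Hence $\Delta$ holds with $\mathit{Goal}$ false.

This model is infinite, so the remaining claims follow from Lemma 1(2), applied to $\Gamma\cup\Delta\cup\{\mathit{Goal}\to\bot\}$. ∎

## Classifying Equality-Free Rules

In this section, $\Sigma$ is a finite set of equality-free rules.

### Patterns and Spans

**Definition 4 (Pattern, Span).** A *pattern* of a rule is obtained from a head disjunct by replacing some existential variables, possibly none, by universal variables of the rule or constants of $\Sigma$. The *span* of a pattern is the least length of a bridge in it, or $\infty$ if it has none. The span of a match in a model of $\Sigma$ is the greatest span of a pattern that holds at the match. The *span $d$ of $\Sigma$* is the least span of a match of any of its rules in any of its models, with $\min\emptyset=\infty$.

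A rule has finitely many patterns, and each of them implies the head. By definition, every match in every model of $\Sigma$ satisfies a pattern of span at least $d$. We call a pattern *entailed* if it holds at all matches of its rule in all models of $\Sigma$.

**Lemma 3.**

1. *Let $\Sigma$ be Horn. If a rule has a match in some model of $\Sigma$, then it has one, in some model of $\Sigma$, at which only entailed patterns hold. In particular, it has an entailed pattern of span at least $d$.*
2. *If $d=\infty$, then $\Sigma$ is equivalent to a finite set of loosely guarded rules. These can be chosen Horn if $\Sigma$ is Horn, and TGDs if $\Sigma$ consists of TGDs.*

*Proof.* For part 1, choose for each non-entailed pattern a model and a match at which it fails. Take the direct product of these and the given match.

For part 2, replace each head by the disjunction of its bridge-free patterns. In the Horn case, use one entailed bridge-free pattern, or $\bot$ if the rule has no match in any model. The latter cannot happen for TGDs, because the one-element structure with all facts is a model. ∎

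From now on, assume $d<\infty$. Choose a rule $\rho$, a model $M$ of $\Sigma$, and a match $h$ of $\rho$ in $M$ of span $d$. Let $\Pi$ be the set of patterns that hold at $h$. We may assume that $\Pi$ is minimal under inclusion among all matches of $\rho$ in all models of $\Sigma$, since shrinking $\Pi$ cannot increase the span.

Choose $P\in\Pi$ with the fewest existential variables. It has a bridge

$$x,z_1,\dots,z_{\ell-1},y\qquad\text{with }\ell\le d.$$

Replace the other universal variables of $\rho$ by fresh constants $\bar c$, and write the patterns of $\rho$ as $Q(x,y)$. Since $x$ and $y$ are not adjacent in the body, the body takes the form $B_1(x)\land B_2(y)$. When a pattern occurs in a rule body or a cell, we drop its quantifiers.

Let $\Gamma_0$ consist of the frontier-guarded rules

$$
\begin{aligned}
&U(x)\to\exists x'\,(B_1(x)\land S(x,x')\land U(x')),\\
&V(y)\to\exists y'\,(B_2(y)\land S'(y,y')\land V(y')),\\
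&U(x)\land V(y)\land Q(x,y)\to\bot\qquad\text{for each pattern }Q\notin\Pi\text{ of }\rho,
\end{aligned}
$$

where $U,V,S,S'$ are fresh. Let

$$\mathcal D_n=\{U(a_i):i\le n\}\cup\{S(a_i,a_{i+1}):i<n\}\cup\{V(b_0)\}.\tag{1}$$

**Lemma 4.** *In every model of $\Sigma\cup\Gamma_0$, $P(u,v)$ holds for all $u\in U$ and $v\in V$.*

*Proof.* The values $u,v,\bar c$ give a match of $\rho$. By the constraints, the patterns that hold there form a subset of $\Pi$. By minimality, they form all of $\Pi$. ∎

### The Guided Chase

Next we build a model $K$ for (G2). The elements of the initial structure $K_0$ are the constants of $\Sigma$, the constants $\bar c$, and new elements $u_i,v_j$ for $i,j\in\mathbb N$, all distinct. Its facts are those of $B_1(u_i)$ and $B_2(v_j)$. The match $h$ gives a homomorphism $\pi:K_0\to M$ with $\pi(u_i)=h(x)$ and $\pi(v_j)=h(y)$.

A *step* treats one match $g$ of a rule of $\Sigma$ in the current structure. It chooses a pattern of span at least $d$ that holds at $\pi\circ g$ in $M$. It adds the atoms of this pattern, with new elements, called *nulls*, for the existential variables. It extends $\pi$ by sending the nulls to witnesses in $M$.

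Schedule the steps so that every match is eventually treated, and let $K$ be the union. Then $K\models\Sigma$, and $\pi:K\to M$ is a homomorphism.

Put $U=\{u_i\}$ and $V=\{v_j\}$, let $S,S'$ be the two successor relations, and interpret $a_i,b_0$ as $u_i,v_0$. Then $K$ satisfies $\Gamma_0\cup\mathcal D_n$. The constraints hold because $\pi$ would transfer a forbidden pattern to $h$. In the next two lemmas, adjacency refers only to the predicates of $\Sigma$.

**Lemma 5.** *Every match of $P(u_i,v_j)$ in $K$ sends all existential variables to nulls.*

*Proof.* Otherwise, compose the match with $\pi$. This satisfies $P$ at $h$ in such a way that some existential variable has the value of a universal variable or of a constant of $\Sigma$. Making this substitution gives a pattern in $\Pi$ with fewer existential variables, a contradiction. ∎

The choice of $d$ controls how short connections arise in $K$.

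**Lemma 6.** *Let $d\ge2$. Let $u_i=p_0,p_1,\dots,p_m=v_j$ be a sequence with $m\le d$, in which consecutive elements are adjacent and the inner elements are nulls. Then $m=d$, all inner elements were created in a single step, and the match treated in that step has $u_i$ and $v_j$ in its image.*

*Proof.* Consider two distinct existing elements that are not constants of $\Sigma$. A step cannot make them newly adjacent, since that would need a bridge of length 1. In particular, $u_i$ and $v_j$ are not adjacent in $K$, so $m\ge2$.

We use induction on $m$. By the induction hypothesis, no shorter such sequence exists, because its length would be less than $d$. In particular, consecutive elements are distinct.

Consider the last step that created an element of the sequence, and let $g$ be its match. Take a maximal segment of elements created in this step. Its neighbours $p,p'$ in the sequence are older. By the first paragraph, all adjacencies from $p$ through the segment to $p'$ are witnessed by facts added in this step. So $p=g(w)$ and $p'=g(w')$ for universal variables $w,w'$, and the segment traces a walk from $w$ to $w'$ through existential variables of the chosen pattern.

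If $w$ and $w'$ are equal or adjacent in the body, then $p$ and $p'$ are equal or adjacent. The sequence could then be shortened, which is impossible. So the walk is a bridge. Its length is at least $d$, and hence it covers the whole sequence. ∎

### The Dichotomy

**Lemma 7.** *If $d<\infty$, then $\Sigma$ has a grid whose rules are frontier-guarded and equality-free. If $\Sigma$ is Horn, these rules can be chosen to be TGDs.*

*Proof.* Let $L=U(x)\land V(y)\land P(x,y)$.

If $d=1$, then $x$ and $y$ occur together in an atom of $P$. Take $\Gamma_0$, the databases (1), and the cell $L$ with store $(x,y)$. Lemma 4 gives (G1), and $K$ gives (G2).

Let $d\ge2$. By Lemma 4, $L$ has matches in $K$, so $\ell=d$ by Lemmas 5 and 6. Let $k$ bound the number of universal variables in a rule of $\Sigma$, and number these variables in each rule. With fresh predicates $E_1,\dots,E_k$, add to $\Gamma_0$ the rules

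$$L\to\bigvee_{r\le k}E_r(z_1,x),\qquad L\to\bigvee_{r\le k}E_r(z_{d-1},y).$$

Their frontiers are guarded by atoms of $P$. The cells are

$$L_{r,s}=L\land E_r(z_1,x)\land E_s(z_{d-1},y),$$

each with store $z_1$. Lemma 4 gives (G1).

In $K$, let $E_r(p,e)$ hold iff $p$ is a null whose creating match sends the $r$-th universal variable to $e$. By Lemmas 5 and 6, the two new rules hold. By the same lemmas, in any match of $L_{r,s}$ the values of $z_1$ and $z_{d-1}$ have the same creating match. So the value of $z_1$, together with $r$ and $s$, determines the values of $x$ and $y$. This is (G2).

Now let $\Sigma$ be Horn. By Lemma 3(1) and minimality, $\Pi$ is the set of entailed patterns of $\rho$. So the constraints can be dropped from $\Gamma_0$, which settles the case $d=1$.

For $d\ge2$, we must also avoid the two disjunctive rules. Build $K$ with entailed patterns only, as Lemma 3(1) permits. Then every homomorphism from $K_0$ to a model of $\Sigma$ extends to $K$, with respect to the predicates of $\Sigma$.

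For a null $p$, let $A(p)$ collect the elements $u_i$ and $v_j$ of all matches of $P(u_i,v_j)$ that send $z_1$ to $p$. By Lemmas 5 and 6, $|A(p)|\le k$. Choose $p$ with $|A(p)|$ maximal. Choose finitely many of these matches that together cover $A(p)$, and let one of them be at $(u_i,v_j)$. Name the elements of $C=A(p)\setminus\{u_i,v_j\}$ by fresh constants.

Let $P^*(x,y)$ be the conjunction of one copy of $P$ for each chosen match. The copies share $z_1$ and no other existential variable. Their arguments are those of the matches, with $x$ written for $u_i$, $y$ for $v_j$, and the new constants for the elements of $C$.

Add to $\mathcal D_n$ the facts $B_1(e)$ for each $e\in C$ on the first axis, and $B_2(e)$ for each $e\in C$ on the second. In $K$, remove $C$ from $U$, $V$ and the axes, and renumber the axes, redefining $S,S',a_i,b_0$ accordingly. The only cell is $U(x)\land V(y)\land P^*(x,y)$, with store $z_1$.

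For (G1), take a model and elements $u\in U$, $v\in V$. Map $K_0$ to this model by sending the constants of $\Sigma$, $\bar c$ and $C$ to their values, the rest of the first axis to $u$, and the rest of the second axis to $v$. This homomorphism extends to $K$, so $P^*(u,v)$ holds.

For (G2), let a match of the cell in $K$ send $(x,y,z_1)$ to $(u,v,p')$. Then $A(p')\supseteq C\cup\{u,v\}$, and maximality gives equality. So $p'$ determines $u$ and $v$. ∎

These lemmas yield our first main result.

**Theorem 1.** *Let $\Sigma$ be a finite set of equality-free rules.*

1. *If $\Sigma$ is equivalent to a finite set of loosely guarded rules, then $\mathrm{QA}(\Sigma)$ is finitely controllable and in 2EXPTIME.*
2. *Otherwise, there are an equality-free GF sentence $\varphi$ and a BCQ $q$ such that it is r.e.-complete, given $\mathcal D$, whether $\Sigma\cup\{\varphi\}\cup\mathcal D\models q$.*

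*In particular, $\mathrm{QA}(\Sigma)$ is decidable iff it is finitely controllable iff it has tree-like countermodels.*

*Proof.* In the first case, Lemma 1(1) replaces $\Sigma$ by a fixed LGF sentence and fixed additional queries, without changing the domains of countermodels. The known result for LGF then applies. In the second case, $d<\infty$ by Lemma 3(2), and Lemmas 7 and 2 apply. ∎

The Horn parts of Lemmas 3 and 7, with Lemma 2, give a statement entirely about TGDs.

**Corollary 1.** *Let $\mathcal C$ be a class of finite sets of TGDs that contains all frontier-guarded sets and is closed under union. Suppose that BCQ answering is decidable for each fixed member of $\mathcal C$. Then every member of $\mathcal C$ is equivalent to a finite set of loosely guarded TGDs.*

By Lemma 1, the loosely guarded TGDs form such a class. Up to equivalence, they are therefore the largest one.

## Classifying Dependencies with Equality

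In this section, $\Sigma$ is a finite set of *single-head dependencies*: EGDs, constraints, and TGDs with one head atom. Equality creates new decidable cases, because a variable that is determined by other variables may need no guard.

### Functionally Guarded Sets

A *$\Sigma$-function* is an existentially quantified conjunction of atoms $f(\bar x,y)$, over the signature of $\Sigma$, such that

$$\Sigma\models f(\bar x,y)\land f(\bar x,y')\to y=y'.$$

For a subset $X$ of a model of $\Sigma$, its *closure* $\mathrm{cl}(X)$ is the set of all $e$ such that $f(\bar c,e)$ holds for some $\Sigma$-function $f$ and some tuple $\bar c$ from $X$. The formulae $y=x$ and $y=c$, and compositions of $\Sigma$-functions, are $\Sigma$-functions. So $\mathrm{cl}$ is a closure operator, and closed sets contain the constants of $\Sigma$.

A *cut* of a rule is a partition $(X_0,X_1,X_2)$ of its universal variables in which no variable of $X_1$ is adjacent in the body to a variable of $X_2$. The part $X_0$ may be empty.

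**Definition 5 (Functionally Guarded Set).** $\Sigma$ is *functionally guarded* if the following hold in every model of $\Sigma$.

**(F1)** For every cut of a rule of $\Sigma$, all frontier variables $x\in X_1$ and $y\in X_2$, and every match $h$, at least one of $h(x)$ and $h(y)$ lies in $\mathrm{cl}(h(X_0))$.

**(F2)** Every finite set has a finite closure.

**Example 2.** Consider

$$
\begin{aligned}
&\mathit{Dept}(x,y)\land\mathit{Dept}(x,y')\to y=y',\qquad \mathit{Dept}(x,y)\land\mathit{Dept}(y,z)\to\bot,\\
&\mathit{Coauthor}(x,x')\land\mathit{Dept}(x,y)\land\mathit{Dept}(x',y')\to\mathit{Partner}(y,y').
\end{aligned}
$$

The first and last rules are not loosely guarded. However, every cut that separates $y$ from $y'$ has $x$ or $x'$ in $X_0$, so (F1) holds. The closure of a set adds only its departments, so (F2) holds. Without the constraint, (F2) fails.

For a subset $C$ of $M$ that contains the constants, the *double* $M\oplus_CM$ consists of two copies of $M$ identified along $C$. Its facts are those of the two copies. Folding it onto either copy is a homomorphism.

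**Lemma 8.** *Assume (F1). There is a finite set $\mathcal F$ of $\Sigma$-functions with the following property. If $M\models\Sigma$ and $C\subseteq M$ is closed under $\mathcal F$, then*

1. *every match of a rule of $\Sigma$ in $M\oplus_CM$ sends the frontier into one copy, and*
2. *$M\oplus_CM\models\Sigma$, and $C$ is closed.*

*Proof.* Fix a cut and frontier variables $x\in X_1$, $y\in X_2$. By (F1), $\Sigma$ and the body are inconsistent with the set of all formulae $\lnot f(\bar w,x)$ and $\lnot f(\bar w,y)$, where $f$ is a $\Sigma$-function and $\bar w$ is a tuple from $X_0$. By compactness, finitely many $f$ suffice. Let $\mathcal F$ contain these for all cuts and pairs, together with $y=c$ for each constant $c$ of $\Sigma$.

A match in the double defines a cut, in which $X_0$ consists of the variables sent to $C$. Suppose the frontier meets both copies outside $C$. After folding, one of the two frontier values is an $\mathcal F$-value of elements of $C$. It therefore lies in $C$, a contradiction. This proves part 1.

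Folding onto the copy that contains the frontier shows that the head holds. So the double satisfies $\Sigma$. Finally, an element of $\mathrm{cl}(C)\setminus C$ would give some $\Sigma$-function two values in the double. ∎

### Undecidability

**Lemma 9.** *If (F1) fails, then $\Sigma$ has a grid.*

*Proof.* Take a cut, variables $x,y$, and a match $h$ in a model $M$ that violate (F1). Put $C=\mathrm{cl}(h(X_0))$.

We first show that for each $e\in M\setminus C$ there are two homomorphisms from $M$ to a model of $\Sigma$ that agree on $C$ and differ on $e$. Take two copies of the positive atomic diagram of $M$ that share exactly the names of the elements of $C$. If the claim fails, then these copies and $\Sigma$ entail that the two names of $e$ are equal. By compactness, two copies of one finite part of the diagram suffice. Replacing its names by variables gives a $\Sigma$-function that puts $e$ into $\mathrm{cl}(C)=C$, a contradiction.

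Taking a direct product, we obtain $N\models\Sigma$ and homomorphisms $g,g':M\to N$ that agree on $C$ and differ on both $h(x)$ and $h(y)$. Let $K=N^{\mathbb N}$. Let $g_i:M\to K$ use $g'$ in coordinate $i$ and $g$ elsewhere. Then $K\models\Sigma$, and the $g_i$ agree on $C$. The sequences $u_i=g_i(h(x))$ and $v_j=g_j(h(y))$ each have no repetitions.

For all $i,j$, using $g_i\circ h$ on $X_0\cup X_1$ and $g_j\circ h$ on $X_2$ gives a match of the rule in $K$. If the rule were an EGD, it would give $u_0=v_0=u_1$. So it is a TGD, and its head atom $R$ contains $x$ and $y$.

Replace the variables of $X_0$ by fresh constants, interpreted in $K$ by $g_0\circ h$. Write the body as $B_1\land B_2$, where $B_i$ has its variables in $X_i$. Let $\Gamma$ consist of

$$U(x)\to\exists\,(B_1\land S(x,x')\land U(x')),\qquad V(y)\to\exists\,(B_2\land S'(y,y')\land V(y')),$$

where $\exists$ binds all variables except $x$ and $y$, respectively. Use the databases (1) and the cell $U(x)\land V(y)\land R$, with store $(x,y)$. The TGD gives (G1). The model $K$, with $U=\{u_i\}$, $V=\{v_j\}$ and the two successor relations, gives (G2). ∎

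The next lemma uses loose guards to turn an infinite closure into an infinite clique.

**Lemma 10.** *If (F1) holds and (F2) fails, then $\Sigma$ has a grid.*

*Proof.* Take $\mathcal F$ from Lemma 8, and pad its functions to a common number $r\ge1$ of arguments. Let $X$ be a finite nonempty set with infinite closure in a model $M$, and put $n_0=|X|-1$. The closure of $X$ is generated by $\mathcal F$. So it has an enumeration $e_0,e_1,\dots$ without repetitions that starts with $X$, in which each $e_{m+1}$ with $m\ge n_0$ is the value of some $f\in\mathcal F$ on arguments among $e_0,\dots,e_m$. Fix one such description of each $e_{m+1}$.

We use fresh predicates $U,S,G$, $O_f$ for $f\in\mathcal F$, and $A_p,W_p$ for $p\le r$. Write $G[\bar t]$ for the conjunction of all $G(t,t')$ with $t,t'\in\bar t$. Let $\Gamma$ consist of the loosely guarded rules

$$
\begin{aligned}
&U(x)\to\textstyle\bigvee_{f\in\mathcal F}O_f(x),\qquad U(x)\to W_p(x,x),\qquad W_p(x,a_0)\to A_p(x,a_0),\\
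&W_p(x,y')\land S(y,y')\land G(x,y)\to A_p(x,y')\lor W_p(x,y),\\
&O_f(x)\land\textstyle\bigwedge_{p\le r}A_p(x,y_p)\land G[x,w,\bar y]\\
&\qquad\to\exists x'\,\big(f(\bar y,x')\land S(x,x')\land U(x')\land G[w,x']\big).
\end{aligned}
$$

The database $\mathcal D_n$ consists of $G[a_0,\dots,a_n]$, $U(a_n)$, and $S(a_i,a_{i+1})$ for $i<n$. Put $S'=S$ and $b_0=a_0$. The only cell is $G(x,y)$, with store $(x,y)$.

For (G1), suppose that an $S$-path $u_0,\dots,u_m$ extends $a_0,\dots,a_n$ and satisfies $U(u_m)$ and $G[u_0,\dots,u_m]$. Some $O_f(u_m)$ holds. For each $p$, start from $W_p(u_m,u_m)$ and descend along the path. This finds $i_p\le m$ with $A_p(u_m,u_{i_p})$.

Apply the last rule with $x=u_m$ and $y_p=u_{i_p}$, once for each $w\in\{u_0,\dots,u_m\}$. Since $f$ is a $\Sigma$-function, all these applications have the same witness $x'$. Taking it as $u_{m+1}$ maintains the invariant. The resulting sequence serves as both axes.

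For (G2), expand $M$ as follows. Put $a_i=e_i$ and $U=\{e_m:m\ge n_0\}$. Let $S$ be the successor relation on the $e_i$, and let $G=\mathrm{cl}(X)^2$. For $m\ge n_0$, let $O_f(e_m)$ and $A_p(e_m,\cdot)$ record the function and the $p$-th argument in the description of $e_{m+1}$. Let $W_p(e_m,e_i)$ hold iff that argument has index at most $i$. All rules then hold, with $e_{m+1}$ as the witness for $x=e_m$ in the last one. ∎

### Tree-Like and Finite Countermodels

Now let $\Sigma$ be functionally guarded, and let $(\varphi,\mathcal D,q)$ have a countermodel. We may assume that there is at least one constant.

We first apply the usual structural transformation to the negation normal form of $\varphi$. Each quantified subformula is named by a predicate on its free variables, and each existential quantifier receives a fresh guard atom. The resulting sentences are of two kinds:

- sentences $\forall\bar x(\gamma\to\chi)$, where $\chi$ is quantifier-free and the variables $\bar x$ are pairwise adjacent in the conjunction of atoms $\gamma$, and
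- *demands* $A(\bar x)\to\exists\bar z\,R$, where $R$ is a relational atom.

We also replace each TGD $B\to\exists\bar z\,R$ of $\Sigma$, with frontier $\bar x$, by $B\to A(\bar x)$ and the demand $A(\bar x)\to\exists\bar z\,R$, where $A$ is fresh.

Let $T$ consist of all these sentences, the other rules of $\Sigma$, $\mathcal D$ and $\lnot q$. Then $T$ is satisfiable, and all its models are countermodels. Each sentence of $T$ is universal or a demand.

A *block* in a model of $T$ is a finite closed set that contains all constants of $T$. Intersections of blocks are blocks. Let $k$ bound the number of variables in each sentence of $T$ and each function of $\mathcal F$.

There is a number $\beta$ such that any $k$ elements of any model of $T$ lie in a block of size at most $\beta$. Otherwise, for every $t$ there would be a model with $k$ elements from which, together with the constants, $t$ rounds of applying $\mathcal F$ do not reach a closed set. This is a first-order property for each $t$. Compactness would then contradict (F2).

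**Lemma 11.** *$T$ has a model $M$ with the following property. For every block $C$ and all finite $Y,Y'\subseteq M\setminus C$, there is an embedding $e$ of $C\cup Y$ into $M$ that fixes $C$ pointwise, such that $e(Y)\cap Y'=\emptyset$ and no fact within $C\cup e(Y)\cup Y'$ meets both $e(Y)$ and $Y'$.*

*Proof.* Doubling over a block preserves $T$. For the universal rules obtained from $\Sigma$, this follows from Lemma 8(1) by folding. For $\lnot q$, it follows by folding. A match of a conjunction $\gamma$, or of the body of a demand, lies in one copy.

Start with a countable model, and form a chain of doubles inside a fixed countable set. List the finite subsets of this set so that each occurs infinitely often. At stage $n$, double over the $n$-th set if it is a block of the current model. The union $M$ satisfies $T$, because $T$ consists of $\forall^*\exists^*$ sentences.

A block $C$ of $M$ is a block at every stage that contains it. So we double over $C$ at some stage that already contains $Y\cup Y'$. The map to the new copy is the required embedding. ∎

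Fix this $M$. A *link* is a bijection $\sigma:C\to C'$ between blocks such that, for every $Y\subseteq M$ with $|Y|\le k$, the map $\sigma$ extends to an embedding of $C\cup Y$ into $M$, and $\sigma^{-1}$ extends to an embedding of $C'\cup Y$ into $M$.

**Lemma 12.** *Links are closed under inverses, restriction to blocks, and composition as partial maps.*

*Proof.* Inverses are immediate. Let $\sigma:C\to C'$ be a link and let $E\subseteq C$ be a block. Suppose that $f(\sigma(\bar e),a)$ holds, with $f\in\mathcal F$ and $\bar e$ from $E$. Extend $\sigma^{-1}$ to $a$ and the witnesses for $f$. The image of $a$ is an $f$-value of $\bar e$, so it lies in $E$. By injectivity, $a\in\sigma(E)$. Thus $\sigma(E)$ is a block by Lemma 8, and the restriction is a link.

To compose two links, restrict them to the intersection of the range of the first and the domain of the second, which is a block. Then compose their extensions. ∎

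Two enumerated blocks are linked if their extensions by at most $k$ elements have the same set of isomorphism types. Hence there is a finite set $\mathcal S$ of blocks such that each block of size at most $\beta$ has a link onto a member of $\mathcal S$. Let $\mathcal L$ be the finite set of triples $(s,\sigma,t)$, where $s,t\in\mathcal S$ and $\sigma$ is a link from a subset of $s$ to a subset of $t$.

We assemble copies of these blocks using a notion of Otto (2024a).

**Definition 6 (Realisation).** A *realisation* of $(\mathcal S,\mathcal L)$ is a nonempty set $\Omega$ covered by the domains of *charts*. A chart is a bijection from a subset of $\Omega$ onto a member of $\mathcal S$. We require:

1. For each chart $\tau$ onto $s$ and each $(s,\sigma,t)\in\mathcal L$, there is a chart $\tau'$ onto $t$ with $\tau'\circ\tau^{-1}=\sigma$.
2. If the domains of $\tau$ and $\tau'$ meet, then $\tau'\circ\tau^{-1}$ is a composition of maps from $\mathcal L$. The empty composition is the identity.

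The realisation is *$m$-acyclic* if every $X\subseteq\Omega$ with $|X|\le m$ has a *join tree*. This is a finite tree of charts such that the intersection of $X$ with any chart domain lies in the domain of some node, and the nodes containing any given element of $X$ form a subtree.

The usual unravelling is a realisation. Start with one chart, and repeatedly attach a new chart for every requirement in Condition 1, using fresh elements outside the prescribed overlap. The result is $m$-acyclic for all $m$, and its charts form a tree decomposition with bags of bounded size.

For finite realisations we use the main theorem of Otto (2024a), which rests on Otto (2024b):

> For every finite family of finite nonempty sets, every family of partial bijections between them that is closed under inverses, and every $m$, there is a finite $m$-acyclic realisation.

**Lemma 13.** *Every connected component of a $(k+1)$-acyclic realisation carries a model of $T$ in which each fact lies within a chart domain.*

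*Proof.* By Lemma 12, the map between two overlapping charts is a link. So the charts of a component agree on the constants, and on all facts in their overlaps. Pull the facts of $M$ back along the charts. Each chart is then an isomorphism.

*Demands.* Let a fact $A(\bar a)$ lie in a chart $\tau$ onto $s$. In $M$, the tuple $\tau(\bar a)$ and its witnesses lie in a block $t'$ of size at most $\beta$. Take a link from $t'$ onto some $t\in\mathcal S$, and restrict it to $s\cap t'$. Condition 1 gives a chart onto $t$ that contains $\bar a$ and witnesses for it.

*Universal sentences.* It suffices to embed any set $X$ of at most $k$ elements, together with the constants, into $M$. Take a join tree for $X$ plus one constant, and keep the subtree of nodes that contain this constant. Let $\Omega^*$ be obtained from disjoint copies of the node domains by gluing neighbouring nodes along their overlap. By the two join tree conditions, $X$ and the constants induce the same structure in $\Omega^*$ as in $\Omega$.

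We prove the following claim by induction on the tree: for any set $Y$ of at most $k$ elements of $\Omega^*$, the root chart $\tau$ extends to an embedding of $\mathrm{dom}(\tau)\cup Y$ into $M$.

Treat the children of the root one at a time. Let $\tau'$ be a child and $C$ its overlap with the root. Let $Y_0$ consist of the elements of $Y\setminus C$ in its subtree. By induction, $\tau'|_C$ extends to an embedding of $C\cup Y_0$. Compose this with an extension of the link $\tau\circ\tau'^{-1}$. We obtain an embedding of $C\cup Y_0$ that agrees with $\tau$ on $C$.

By Lemma 11, applied to the block $\tau(C)$, we can move the image of $Y_0$ away from everything placed so far. The lemma also ensures that no fact among the placed elements joins this image to an earlier element outside $\tau(C)$. There is no such fact in $\Omega^*$ either, so the combined map is an embedding. This proves the claim. ∎

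We can now state our second main result.

**Theorem 2.** *For a finite set $\Sigma$ of single-head dependencies, the following are equivalent:*

1. *$\Sigma$ is functionally guarded.*
2. *$\mathrm{QA}(\Sigma)$ is finitely controllable.*
3. *$\mathrm{QA}(\Sigma)$ has tree-like countermodels.*
4. *$\mathrm{QA}(\Sigma)$ is decidable.*

*If these conditions fail, then $\mathrm{QA}(\Sigma)$ is r.e.-complete for a fixed LGF sentence and a fixed BCQ.*

*Proof.* Lemma 13 gives $1\Rightarrow3$ with the unravelling, and $1\Rightarrow2$ with a finite realisation. The implications $2\Rightarrow3\Rightarrow4$ hold in general. If condition 1 fails, Lemma 9 or Lemma 10 gives a grid, and Lemma 2 applies. ∎

Otto's theorem is used only for finite controllability. The equivalence of conditions 1, 3 and 4 does not depend on it.

## Beyond Rules

Theorems 1 and 2 suggest that every decidable first-order extension might have tree-like countermodels. This is not so, because a sentence can force a complex structure that guarded ontologies cannot observe.

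**Proposition 1.** *There is a satisfiable first-order sentence $\psi$ with no model of finite treewidth such that $\mathrm{QA}(\{\psi\})$ is decidable.*

*Proof.* For a binary predicate $E$, write $E[x]=\{y\ne x:E(x,y)\}$. Let $\psi$ say that there are $p,p'$ for which the family

$$\{E[x]: E[p]\subseteq E[x]\subsetneq E[p']\}$$

is nonempty and has no maximal member. Every model has an infinite chain $E[x_0]\subsetneq E[x_1]\subsetneq\cdots$. It therefore contains arbitrarily large complete bipartite graphs, and has infinite treewidth.

Given $(\varphi,\mathcal D,q)$, let $\chi$ be the guarded sentence saying that some $E$-fact joins two distinct elements, neither of which is denoted by a constant of the instance. Clearly $\psi\models\chi$. We show that if $\{\chi,\varphi,\lnot q\}\cup\mathcal D$ has a model $M$, then $\{\psi,\varphi,\lnot q\}\cup\mathcal D$ has one. This shows that $\psi$ is satisfiable, and reduces $\mathrm{QA}(\{\psi\})$ to query answering for LGF.

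Let $E(a,b)$ witness $\chi$ in $M$. Add new elements $a_i$ for $i\le\omega$ and $b_j$ for $j<\omega$. Let $\pi$ fix $M$ and send $a_i$ to $a$ and $b_j$ to $b$. Call a set *admissible* if $\pi$ is injective on it and it contains no pair $a_i,b_j$ with $j\ge i$. In the new structure $M'$, let $R(\bar t)$ hold iff the entries of $\bar t$ form an admissible set and $R(\pi(\bar t))$ holds in $M$. Then $\pi$ is a homomorphism, so $q$ fails in $M'$.

By adding elements of $M$, every admissible set extends to one that $\pi$ maps isomorphically onto $M$. Admissibility is a condition on pairs, so the witnesses of a loosely guarded quantifier extend an admissible tuple to an admissible tuple. By induction, $\pi$ preserves and reflects all LGF formulae on admissible tuples. Hence $M'$ satisfies $\varphi$ and $\mathcal D$.

In $M'$ we have $E[a_i]=E[a_0]\cup\{b_j:j<i\}$. Take $p=a_0$ and $p'=a_\omega$. If $E[a_0]\subseteq E[x]$, then $b\in E[x]$, so $\pi(x)\ne b$. If moreover $x\in M$, then $E[x]$ contains every $b_j$, and hence contains $E[a_\omega]$. So the displayed family is $\{E[a_i]:i<\omega\}$, and $M'\models\psi$. ∎

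## Conclusion and Future Work

We have determined which equality-free rules, and which single-head dependencies with equality, can be added to loosely guarded ontologies without losing decidable query answering. Without equality, every decidable case reduces to query answering for LGF itself. With equality, the boundary moves to the functionally guarded sets. In both settings, every decidable extension is finitely controllable.

We have not classified sets that combine equality with disjunction or with multi-atom heads. The usual conversion to single heads does not settle the second case, since the ontology can then use the auxiliary predicates. Two further problems are to determine the complexity of query answering for functionally guarded sets, and to design a saturation procedure for them.
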